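\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\K}{{\sf K}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof}:}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Noncoherent Rician Fading Channel:\\
A Short Proof that the Optimal Amplitude Is Discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The memoryless Rician fading channel without channel state information is
studied. Gursoy, Poor and Verd\'u proved that its capacity-achieving input
amplitude takes finitely many values under an active fourth moment constraint,
under a peak constraint, and, if the specular component has a random phase, under
an average power constraint. A short self-contained proof of these theorems is
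given that does not use the Kuhn-Tucker theorem. Reweighting an optimal input
shows that its information density agrees with a polynomial in the input power on
its support, and an infinite support forces this polynomial to have degree exactly
one. The first two theorems follow at once. The third follows from the sign of one
Taylor coefficient. A separate argument strengthens the bounded support theorem
for the classical average-power-limited channel: the support is finite.
\end{abstract}

\section{Introduction} \label{sec:intro}

When fading is too fast to be tracked, the inputs that achieve capacity look very
different from the Gaussian input of the unfaded channel. Their amplitudes
typically take finitely many values, so that optimal constellations consist of
concentric rings. Results of this kind justify the finite-dimensional searches by
which capacity is computed, and they continue to find new uses, for instance in
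joint sensing and communication \cite{Yilmaz}.

The standard method of proof is due to Smith \cite{Smith}. One shows that mutual
information is weakly differentiable, derives a Kuhn-Tucker condition by convex
optimization over probability measures, and contradicts this condition with the
help of the identity theorem. Abou-Faycal \emph{et al.} \cite{Abou} treated the
Rayleigh channel in this way, and Katz and Shamai \cite{Katz} the noncoherent
Gaussian channel. Gursoy, Poor and Verd\'u \cite{GPV} treated the Rician channel.
Their main theorem states that the optimal amplitude has finitely many mass points
when second and fourth moment constraints are imposed and the latter is active.
They reached the same conclusion under a peak constraint, and for an
average-power-limited channel with phase noise. For the classical channel with
only an average power constraint they proved that the support is bounded. Related
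results were obtained by Palanki \cite{Palanki} for higher moment constraints, and
by Huang and Meyn \cite{Huang} and Chan \emph{et al.} \cite{Chan} for bounded
inputs. Later work on multiple antennas \cite{Sommerfeld}, general cost functions
\cite{Fahs}, optical fiber \cite{FTY} and the number of mass points \cite{Favano}
also starts from the Kuhn-Tucker condition.

In this paper, we prove all four theorems of \cite{GPV} from first principles. We
keep Smith's use of the identity theorem, and a lower bound on the output density
from \cite{Abou,GPV}. The rest is simplified in three ways. First, we need only an
equality on the support of the optimal input. It follows from a one-line estimate
and linear algebra, so weak derivatives and Lagrange duality are not needed.
Second, a single statement about the degree of a polynomial replaces the three
separate tail arguments for the classical channel. In particular, we do not have
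to prove beforehand that the multiplier of the power constraint is positive, as is
done in \cite{Abou,Sommerfeld}. Third, the phase-noise theorem is proved in
\cite{GPV} by continuing to the imaginary axis, following the logarithm of a
Bessel function through its zeros, and estimating an oscillatory integral. We
replace this by the positivity of a covariance.

Section \ref{sec:model} fixes the model. Section \ref{sec:Rician} contains the
whole proof of the main theorem, together with the peak power and bounded support
theorems. Section \ref{sec:pn} deals with phase noise. Section \ref{sec:avg},
which is not needed for any theorem of \cite{GPV}, improves bounded support to
finite support. Section \ref{sec:conclusion} concludes.

\section{Channel Model} \label{sec:model}

Each use of the channel is described by
\begin{equation} \label{eq:model}
y = (m+a)x+n,
\end{equation}
where $a\sim\mathcal{CN}(0,\gamma^2)$ and $n\sim\mathcal{CN}(0,N_0)$ are
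independent of each other and of the input $x$, and are known at neither end.
After scaling and rotation we may take $N_0=1$ and $m\ge0$. The Rayleigh channel
($m=0$) and the unfaded channel ($\gamma=0$) are both allowed, but not
$m=\gamma=0$. The input is subject to one or more of the constraints
\begin{equation} \label{eq:constraints}
E\{|x|^2\}\le P_{av},\qquad E\{|x|^4\}\le\kappa P_{av}^2,\qquad
|x|^2\le P \ \text{ a.s.}
\end{equation}
Each of them bounds the second moment.

Write $v=v(r)=1+\gamma^2r^2$. The output density for a real input $r$, and its
average over rotations, are
\begin{equation} \label{eq:kernels}
W_r(y)=\frac{1}{\pi v}\,e^{-|y-mr|^2/v},\qquad
\Wb_r(y)=\frac{1}{\pi v}\,e^{-(|y|^2+m^2r^2)/v}\,
I_0\Big(\frac{2mr|y|}{v}\Big),
\end{equation}
where $I_0(2t)=\sum_{k\ge0}t^{2k}/(k!)^2$. For real $t$ we have
$1\le I_0(2t)\le e^{t^2}$. Logarithms are natural, and $D(\cdot\|\cdot)$ denotes
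divergence.

\section{Channel Capacity and Optimal Input Distribution} \label{sec:Rician}

Let $F$ be an amplitude distribution with a finite second moment, and let
$S\subset[0,\infty)$ be its support. Define the output density and the information
density
\[
q=\int\Wb_r\ud F(r),\qquad \Phi(r)=D(W_r\|q).
\]
Since $q$ is rotation invariant, any input $x$, with output density $f_y$,
satisfies the standard identity
\begin{equation} \label{eq:identity}
I(x;y)+D(f_y\|q)=E\{\Phi(|x|)\}.
\end{equation}
Hence the largest mutual information among inputs with amplitude distribution $F$
is $I(F)=\int\Phi\ud F$, and an independent uniform phase attains it. The
amplitude distribution of a capacity-achieving input therefore maximizes $I(F)$
subject to the constraints. We call any maximizer \emph{optimal}. Our results hold
for every optimal $F$. That one exists is checked in the Appendix and is not used
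in the proofs.

We begin with properties of $\Phi$ that do not depend on optimality.

\begin{proposition} \label{prop:growth}
The function $\Phi$ is real analytic on $\mathbb R$. As $r\to\infty$, we have
$\Phi(r)\to\infty$ and $\Phi(r)=O(r^2)$. If $\gamma>0$ and $S$ is unbounded, then
$\Phi(r)=o(r^2)$.
\end{proposition}
\begin{proof}
Let $\rho\ge0$ be such that $F$ gives positive mass to $[\rho,\infty)$; the choice
$\rho=0$ is always possible. Keeping only $r\ge\rho$ in the integral for $q$ and
using $I_0\ge1$, we find $c_\rho>0$ with
\begin{equation} \label{eq:q}
c_\rho\,e^{-|y|^2/v(\rho)}\le q(y)\le 1/\pi .
\end{equation}
Consequently
\begin{equation} \label{eq:Phi}
\Phi(r)=-\ln(\pi e v)-\int W_r\ln q\ud y
\ \le\ -\ln c_\rho+\frac{1+(\gamma^2+m^2)r^2}{1+\gamma^2\rho^2}.
\end{equation}
This gives both upper bounds, because $\rho$ is arbitrary when $S$ is unbounded.

Let $B=\{|y|>M\}$. The data processing inequality gives
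$\Phi(r)\ge W_r(B)\ln(1/q(B))-\ln2$. Here $W_r(B)\to1$ as $r\to\infty$, and $q(B)$
is arbitrarily small for large $M$. Thus $\Phi(r)\to\infty$.

Finally, by (\ref{eq:q}) the Laplace transform
$\Lambda(s,t)=\int e^{-s|y|^2+t\re y}\ln q(y)\ud y$ converges locally uniformly
for $\re s>0$, $t\in\mathbb C$, and so is holomorphic there. The integral in
(\ref{eq:Phi}) equals $(\pi v)^{-1}e^{-m^2r^2/v}\Lambda(1/v,2mr/v)$, which is
analytic in $r$.
\end{proof}

The next proposition takes the place of the Kuhn-Tucker theorem. Its proof only
reweights mass that is already present, a device familiar from cardinality bounds
for auxiliary random variables \cite{Gohari}.

\begin{proposition} \label{prop:poly}
If $F$ is optimal, there is a polynomial $p(s)=\lambda_0+\lambda_1s+\lambda_2s^2$
with
\begin{equation} \label{eq:poly}
\Phi(r)=p(r^2)\qquad\forall r\in S.
\end{equation}
For $k=1,2$, we have $\lambda_k=0$ unless the constraint on $E\{|x|^{2k}\}$ is
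imposed and is met with equality. If $S$ is infinite, then
$\lambda_1,\lambda_2\ge0$.
\end{proposition}
\begin{proof}
Let $J\subset\{1,2\}$ index the moment constraints met with equality. For
$k\in\{0\}\cup J$ and bounded measurable $\varphi$, put
$T_k\varphi=\int\varphi\,r^{2k}\ud F$. Suppose that $|\varphi|\le1$, that
$T_0\varphi=0$, and that $T_k\varphi\le0$ for $k\in J$. Then
$\mathrm dF_t=(1+t\varphi)\ud F$ is a feasible distribution for small $t>0$. Its
output density satisfies $|q_t-q|\le tq$, so
$D(q_t\|q)\le\int(q_t-q)^2/q\le t^2$. By (\ref{eq:identity}),
\[
I(F)\ \ge\ I(F_t)\ \ge\ I(F)+t\int\varphi\,\Phi\ud F-t^2 .
\]
Letting $t\to0$ gives $\int\varphi\,\Phi\ud F\le0$.

Applied to $\pm\varphi$, this shows that the linear functional
$\varphi\mapsto\int\varphi\,\Phi\ud F$ vanishes wherever all the $T_k$ vanish. It
is therefore a linear combination $\sum\lambda_kT_k$. So (\ref{eq:poly}) holds
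$F$-almost everywhere, and on all of $S$ by continuity.

If $S$ is infinite, the $T_k$ are linearly independent. For $k\in J$ we can then
choose $\varphi$ with $T_k\varphi<0$ at which the other functionals vanish. This
gives $\lambda_k\ge0$.
\end{proof}

\begin{proposition} \label{prop:degree}
Suppose that $S$ is infinite and that (\ref{eq:poly}) holds for some polynomial
$p$. Then $p$ has degree exactly one. If $\gamma>0$, then moreover $S$ is bounded
and $\Phi(r)=p(r^2)$ for all $r$.
\end{proposition}
\begin{proof}
If $S$ is bounded, it has a limit point, and $\Phi(r)=p(r^2)$ for all $r$ by the
identity theorem. So whether or not $S$ is bounded, $\Phi(r)=p(r^2)$ along a
sequence $r\to\infty$. By Proposition \ref{prop:growth}, $p(r^2)$ tends to
infinity and is $O(r^2)$ along this sequence. Thus $p$ has degree one. Then
$p(r^2)$ is not $o(r^2)$, so $S$ is bounded if $\gamma>0$.
\end{proof}

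Propositions \ref{prop:poly} and \ref{prop:degree} already contain the bounded
support theorem \cite[Theorem 4]{GPV}: for $\gamma>0$, the support of an optimal
$F$ is either finite, or infinite and bounded.

\subsection{Second and Fourth Moment Limited Input}

As in \cite{GPV}, the fourth moment constraint is called \emph{active} if its
multiplier is positive, that is, if (\ref{eq:poly}) holds with
$\lambda_2>0$.\footnote{Up to scaling, (\ref{eq:poly}) is the equality part of the
Kuhn-Tucker condition of \cite{GPV}. The hypothesis made there thus implies the
one made here.} We can now prove the main theorem.

\begin{theorem} \label{theo:fourth}
Let $F$ be optimal for the channel (\ref{eq:model}) under the second and fourth
moment constraints in (\ref{eq:constraints}). If the fourth moment constraint is
active, then $F$ is discrete with finitely many mass points.
\end{theorem}
\begin{proof}
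The polynomial in (\ref{eq:poly}) has degree two, so $S$ is finite by Proposition
\ref{prop:degree}.
\end{proof}

For $\gamma>0$, the proof also applies if ``active'' is taken to mean that the
constraint lowers the capacity. Indeed, if $S$ were infinite, then
$\Phi(r)=\lambda_0+\lambda_1r^2$ for all $r$, with $\lambda_1>0$ and hence
$\int r^2\ud F=P_{av}$. By (\ref{eq:identity}), every input with
$E\{|x|^2\}\le P_{av}$ would satisfy $I(x;y)\le\lambda_0+\lambda_1P_{av}=I(F)$,
whatever its fourth moment. Section \ref{sec:avg} shows that for $\gamma>0$ the
hypothesis can be dropped altogether. For $\gamma=0$ it cannot, since the Gaussian
input is optimal when $\kappa\ge2$.

\subsection{Peak Power Limited Input}

\begin{theorem} \label{theo:peak}
Let $F$ be optimal for the channel (\ref{eq:model}) under the peak constraint
alone. Then $F$ is discrete with finitely many mass points.
\end{theorem}
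\begin{proof}
The polynomial in Proposition \ref{prop:poly} is constant, so $S$ is finite by
Proposition \ref{prop:degree}.
\end{proof}

In \cite{GPV}, this theorem requires an additional estimate, an exponentially
decaying upper bound on the output density. Here the fact that $\Phi(r)\to\infty$
is enough.

\section{Rician Fading Channel with Phase Noise} \label{sec:pn}

From now on $\gamma>0$. We rescale the input so that $\gamma=1$; then $v=1+r^2$,
and $\K=m^2$ is the Rician factor. This section concerns the channel
\begin{equation} \label{eq:pnmodel}
y=(me^{j\theta}+a)x+n,
\end{equation}
where $\theta$ is uniform on $[-\pi,\pi)$, independent of $(x,a,n)$, and unknown.
Given $x$, the output has density $\Wb_{|x|}$. Thus $q$ is as before, and
(\ref{eq:identity}) holds with $\Phi$ replaced by $\Psi(r)=D(\Wb_r\|q)$.

\begin{proposition} \label{prop:pn}
i) The function $\Psi$ is continuous on $[0,\infty)$ and analytic on $(0,\infty)$,
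and $\Phi-\Psi$ is bounded.

\noindent ii) If $S\ne\{0\}$, then $\Psi(r)<\Psi(0)$ for all sufficiently small
$r>0$.
\end{proposition}
\begin{proof}
i) Since $\ln(\Wb_r/q)$ is rotation invariant, $\Phi-\Psi=\Delta$, where
$\Delta(r)=D(W_r\|\Wb_r)$. This vanishes if $\K=0$. Otherwise put
$\nu=\K r^2/v\le\K$ and $\xi=mry/v$. Under $W_r$ we have
$\xi\sim\mathcal{CN}(\nu,\nu)$, so (\ref{eq:kernels}) gives
$\Delta=2\nu-E\{\ln I_0(2|\xi|)\}$. As $0\le\ln I_0(2|\xi|)\le|\xi|^2$, it follows
that
\begin{equation} \label{eq:Delta}
\nu-\nu^2\le\Delta\le2\nu .
\end{equation}
So $\Delta$ is bounded, and is continuous at $r=0$. For $\nu>0$ the density of
$\xi$ is $(\pi\nu)^{-1}e^{-\nu}e^{-|\xi|^2/\nu+2\re\xi}$. The Laplace transform
argument of Proposition \ref{prop:growth} then shows that $\Delta$ is analytic for
$r>0$.

ii) Let $\ell=\ln(q/W_0)$, so that
$\Psi(r)=D(\Wb_r\|W_0)-\int\Wb_r\,\ell\ud y$. By (\ref{eq:Delta}), as $r\to0$,
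\[
0\le D(\Wb_r\|W_0)=D(W_r\|W_0)-\Delta
\le(1+\K)r^2-\ln(1+r^2)-\nu+\nu^2=O(r^4).
\]
For the second term of $\Psi$ we use
\begin{equation} \label{eq:ratio}
\frac{\Wb_r(y)}{W_0(y)}
=\frac1v\,e^{(|y|^2-\K)r^2/v}\,I_0\Big(\frac{2mr|y|}{v}\Big)
=1+(1+\K)(|y|^2-1)r^2+\cdots .
\end{equation}
This power series in $r^2$ may be integrated term by term against $W_0\ell$,
because $\ell=O(1+|y|^2)$ and $|\Wb_r(y)|\le Ce^{-|y|^2/2}$ for all complex $r$
near $0$. With $Z\sim\mathcal{CN}(0,1)$, we obtain
\[
\Psi(r)=\Psi(0)-(1+\K)\operatorname{Cov}\big(|Z|^2,\ell(Z)\big)\,r^2+O(r^4).
\]
For each $r>0$ the ratio (\ref{eq:ratio}) is strictly increasing in $|y|$. Since
$S\ne\{0\}$, so is its average $e^{\ell}=q/W_0$. The covariance is therefore
positive.
\end{proof}

\begin{theorem} \label{theo:pn}
Let $F$ be optimal for the channel (\ref{eq:pnmodel}) under the average power
constraint, or under any nonempty set of the constraints (\ref{eq:constraints}).
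Then $F$ is discrete with finitely many mass points.
\end{theorem}
\begin{proof}
Suppose that $S$ is infinite. The proof of Proposition \ref{prop:poly} applies
verbatim to $\Psi$, and gives $\Psi(r)=p(r^2)$ on $S$ with
$\lambda_1,\lambda_2\ge0$.

i) If $S$ is unbounded, then by Propositions \ref{prop:growth} and \ref{prop:pn},
$p(r^2)$ tends to infinity and is $o(r^2)$ along $S$. No polynomial does this.

ii) If $S$ is bounded, it has a limit point. Either this point is $0$, or
$\Psi(r)=p(r^2)$ on $(0,\infty)$ by the identity theorem. In both cases
$\Psi(r)=p(r^2)$ along a sequence of positive $r$ tending to $0$. Continuity gives
$\Psi(0)=\lambda_0$, so $\Psi(r)\ge\Psi(0)$ along this sequence. This contradicts
Proposition \ref{prop:pn}.
\end{proof}

The proof includes the case of mass points accumulating at the origin, which lies
outside the region of analyticity used in \cite{GPV}. Proposition
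\ref{prop:pn}~ii) is related to the fact, proved in \cite{Abou}, that the optimal
input of the Rayleigh channel has a mass point at zero.

\section{Average Power Limited Input} \label{sec:avg}

We return to the classical channel (\ref{eq:model}). Proposition
\ref{prop:degree} leaves one way for the support to be infinite, namely that
$\Phi$ is an affine function of $r^2$. We now exclude it. The resulting theorem
strengthens Theorems 1 and 4 of \cite{GPV}, and we have not found it in the
literature. The idea of inverting an optimality condition by an orthogonal
expansion was used, with Hermite polynomials, by Fahs and Abou-Faycal
\cite{Hermite}.

We need three classical facts about the Laguerre polynomials
$L_n(z)=\sum_{k}\binom nk(-z)^k/k!$ \cite[Secs.~5.1 and 5.7]{Szego}. They form an
orthonormal basis of $H=L^2([0,\infty),e^{-R}\ud R)$. They satisfy
$zL_n''+(1-z)L_n'+nL_n=0$. For $z,w\in\mathbb C$ and $|t|<1$, they obey the
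Hille-Hardy formula
\begin{equation} \label{eq:HH}
\sum_{n\ge0}L_n(z)L_n(w)t^n
=\frac1{1-t}\,e^{-(z+w)t/(1-t)}\,I_0\Big(\frac{2\sqrt{zwt}}{1-t}\Big).
\end{equation}

\begin{theorem} \label{theo:avg}
Let $\gamma>0$, and let $F$ be optimal for the channel (\ref{eq:model}) under the
average power constraint, or under any nonempty set of the constraints
(\ref{eq:constraints}). Then $F$ is discrete with finitely many mass points.
\end{theorem}
\begin{proof}
If $\K=0$, the channels (\ref{eq:model}) and (\ref{eq:pnmodel}) coincide and
Theorem \ref{theo:pn} applies. So let $\K>0$, and suppose that $S$ is infinite. By
Propositions \ref{prop:poly} and \ref{prop:degree}, $S$ is bounded and
$\Phi(r)=\lambda_0+\lambda_1r^2$ for all $r$.

Put $s=r^2$ and $R=|y|^2$. Under $W_r$, the density of $R$ is
\[
g(R,s)=\frac1{1+s}\,e^{-(R+\K s)/(1+s)}\,
I_0\Big(\frac{2\sqrt{\K sR}}{1+s}\Big).
\]
We have $\pi q(y)=f(R)$, where $f(R)=\int g(R,r^2)\ud F(r)$. Since $g$ is entire
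in $R$ and $S$ is bounded, $f$ is entire. We compute $f$ and show that it blows up
at $-\K$.

i) By (\ref{eq:q}), $\ln f\in H$. Let $c_n$ be its Laguerre coefficients, and put
$b_n=L_n(-\K)$, so that $1\le b_n\le(1+\K)^n$. Formula (\ref{eq:HH}) with
$(z,w,t)=(R,-\K,-s)$ reads $e^Rg(R,s)=\sum b_n(-s)^nL_n(R)$. This series converges
in $H$ for $0\le s<1/(1+\K)$. For such $s$, Parseval's identity and the equality
in (\ref{eq:Phi}) give
\[
\sum_{n\ge0}c_nb_n(-s)^n=\int_0^\infty g(R,s)\ln f(R)\ud R
=-1-\lambda_0-\lambda_1s-\ln(1+s).
\]
Hence $c_n=1/(nb_n)$ for $n\ge2$. In $H$ we therefore have
\begin{equation} \label{eq:series}
\ln f=c_0+c_1L_1+\sum_{n\ge2}\frac{L_n}{n\,b_n}.
\end{equation}

ii) The explicit formula for $L_n$ shows that $|L_n(z)|\le b_n$ for $|z|\le\K$. On
any smaller disc, Cauchy's estimates give $|L_n'|,|L_n''|\le Cb_n$ with $C$
independent of $n$. The differential equation then gives $|L_n|\le C'b_n/n$ on
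that disc. So the right side of (\ref{eq:series}) converges locally uniformly in
$|z|<\K$ to a holomorphic function $u$. We have $f=e^u$ on $(0,\K)$, and hence
throughout $|z|<\K$.

iii) As the real variable $z$ decreases from $0$ to $-\K$, the positive term
$L_n(z)/(nb_n)$ increases to $1/n$. Thus $u(z)\to\infty$, and so $f(z)\to\infty$.
This is impossible, since $f$ is entire.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have given short proofs of the structure theorems of \cite{GPV}. The
information density of an optimal input is a polynomial in the input power on its
support, and an infinite support forces degree one. An active fourth moment
constraint gives degree two and a peak constraint alone gives degree zero, so the
support is finite in both cases. With phase noise, the information density
decreases near the origin, which the polynomial cannot do. For the classical
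channel with fading, degree one would make an entire function infinite at the
point $-\K$. Thus, whenever $\gamma>0$, the optimal amplitude has finitely many
mass points in both models, for every combination of the constraints and at every
signal-to-noise ratio.

\appendix
\section*{Appendix: Existence of an Optimal Distribution}

The feasible set is weakly closed and has bounded second moments, so it is weakly
compact. It suffices to show that $I$ is weakly continuous on it. We have
$I(F)=-\int q\ln q\ud y-\int\eta\ud F$, where $\eta=\ln(\pi ev)$ for the channel
(\ref{eq:model}) and $\eta=\ln(\pi ev)+\Delta$ for (\ref{eq:pnmodel}). The
function $\eta$ is continuous and $o(r^2)$, so the second term is continuous in
$F$. Weak convergence of $F$ implies bounded pointwise convergence of $q$, so for
the first term we need only a uniform tail estimate. Since
$0\le-q\ln q\le4q^{3/4}$, this is supplied by H\"older's inequality:
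\[
\int_{|y|>M}q^{3/4}\ud y\le\Big(\int|y|^2q\ud y\Big)^{3/4}
\Big(\int_{|y|>M}|y|^{-6}\ud y\Big)^{1/4}=O(1/M).
\]

\end{document}
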